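\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Dsg}{D_{sg}}
\DeclareMathOperator{\Gzero}{G_0}
\DeclareMathOperator{\Kzero}{K_0}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
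\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Dimensions of modules with a prescribed rank variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for an elementary abelian $p$-group of rank $r$, with $p$ odd, a module whose variety lies in a generic hypersurface of degree $d\geq 2$ has dimension divisible by $p^{\lfloor r/2\rfloor}$. Consequently, the size of the smallest module realizing a general hypersurface of fixed degree grows exponentially with the rank. For quadrics, and for generic hypersurfaces whose degree is divisible by a large power of $p$, we determine the set of dimensions that occur up to finitely many exceptions. The proofs use the localization sequence to express dimensions of modules in terms of coherent sheaves with prescribed support on Orlov's hypersurface.
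\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Car83}, Carlson attached a closed subvariety $V(M)\subset\PP^{r-1}$ to every finite-dimensional modular representation $M$ of an elementary abelian $p$-group of rank $r$, and he proved in \cite{Car84} that every closed subvariety arises in this way. The modules that come out of his construction are large. This raises the problem of deciding how small a module with a given variety can be and, more precisely, which dimensions such a module can have. The search for small modules was taken up by Carlson \cite{Car93}, Benson \cite[Chapter 12]{Ben17} and Lim and Wang \cite{LW23}. The problem is open already for hypersurfaces. The classical divisibility of $\dim M$ by $p^{\codim V(M)}$ then yields a single factor $p$, and the bounds in terms of the degree that go back to \cite{Car93} do not grow with $r$ either. For a general hypersurface of fixed degree, a count of parameters gives a lower bound that is polynomial in $r$, and we know of no better one in the literature. In this article, we prove that for odd $p$ the true growth is exponential, and that this is caused by a divisibility.

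We study the greatest common divisor $\iota(V)$ of the dimensions of all modules with variety contained in $V$ (see Definition \ref{dfnindex}). A sufficiently large integer is the dimension of a module with variety $V$ if and only if it is a multiple of $\iota(V)$. Our main result (see Theorem \ref{thmgeneric}) states that
\[p^{\lfloor r/2\rfloor}\ \text{ divides }\ \iota(V)\]
if $V$ is a generic hypersurface of degree $d\geq 2$ and $p$ is odd or $d$ is even. In the excluded case one has $\iota(V)=2$. The theorem also says that $\iota(V)=p^{r-1}$, the largest value possible for a non-empty variety, once $d$ is divisible by a large enough power of $p$. It follows that the least dimension of a module realizing a general hypersurface of degree $d$ lies between $p^{\lfloor r/2\rfloor}$ and $p^r\binom{r+2d-2}{2d-1}$ (see Corollary \ref{corgrowth}). For odd $p$ and a quadric of rank $n$, we find the exact value $\iota(V)=p^{\lceil n/2\rceil}$ (see Theorem \ref{thmquadric}). We do not determine the least dimension exactly, nor the exact value of $\iota(V)$ for generic hypersurfaces of the remaining degrees.

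The proof has two parts. First, we use Orlov's equivalence \cite{Orl06} between the stable module category and the singularity category of the hypersurface $Y=\{\sum y_ix_i^p=0\}$ in $\Aff^r\times\PP^{r-1}$. Its use for elementary abelian groups is explained in \cite[Chapter 11]{Ben17}, and its compatibility with supports goes back to Avramov \cite{Avr89} and Burke and Walker \cite{BW15}. With the localization sequence, we show that $\iota(V)$ is computed by the Grothendieck group of coherent sheaves on the part of $Y$ that lies over $V$ (see Proposition \ref{propsupport}), and hence by certain Hilbert series (see Corollary \ref{corhilbert}). This makes it possible to degenerate $V$, although the variety of a module can grow when the module is degenerated. Second, we compute $\iota$ for two kinds of special hypersurfaces. Those of the first kind are linear in half of the variables, and we eliminate these variables in the manner of Kn\"orrer periodicity \cite{Kno87} (see Theorem \ref{thmspecial}). Those of the second kind are projections of Veronese varieties (see Proposition \ref{propveronese}). The idea of degenerating to such projections is due to Koll\'ar \cite{Kol92}, who used it to bound the degrees of curves on hypersurfaces.

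The closest earlier exponential bounds known to us concern a different quantity, the rank of a matrix factorization. They are due to Buchweitz, Eisenbud and Herzog \cite{BEH87} for quadrics and to Erman \cite{Erm21} for generic polynomials. We do not use them.

The appendix contains a bound for the fibers of a general projection, which we need in positive characteristic and uniformly in the degree.

\section{Preliminaries}

\subsection{Rank varieties}

\begin{conv}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $E$ is an elementary abelian $p$-group of rank $r\geq 2$ with generators $g_1,\dots,g_r$. Putting $x_i=g_i-1$, we have
\[A:=kE=Q/(x_1^p,\dots,x_r^p),\qquad Q:=k[x_1,\dots,x_r]~.\]
We also write $S:=k[y_1,\dots,y_r]$, $\PP:=\Proj S$ and $\Aff:=\Spec Q$. For a form $f\in S$, we denote its zero locus by $V(f)\subset\PP$. All modules are finitely generated. Finally,
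\[\Phi(t):=1+t+\dots+t^{p-1}~.\]
\end{conv}

For a non-zero $\alpha\in k^r$, the element $x_\alpha:=\sum\alpha_ix_i$ generates a subalgebra $k[x_\alpha]/(x_\alpha^p)$ of $A$.

\begin{dfn}[cf.\ \cite{Car83}]
The \emph{variety} of an $A$-module $M$ is the set
\[V(M):=\left\{[\alpha_1^p:\dots:\alpha_r^p]\in\PP \;:\; M\text{ is not free over }k[x_\alpha]/(x_\alpha^p)\right\}~.\]
\end{dfn}

\begin{rem}
Carlson's rank variety consists of the points $[\alpha]$ rather than $[\alpha^p]$. One passes from one convention to the other by applying the Frobenius automorphism of $k$ to the coefficients of the equations. The results of Sections \ref{secgeneric} and \ref{secquadrics} therefore hold verbatim in both conventions.
\end{rem}

We will use the following standard facts.

\begin{thm}[see \cite{Dad78}, \cite{Car83}, \cite{Car84} and {\cite[Sections 5.8 and 5.9]{Ben91}}]\label{thmbasic}\leavevmode
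\begin{enumerate}[label=(\roman*)]
\item The set $V(M)$ is closed and $V(M\oplus M')=V(M)\cup V(M')$.
\item The module $M$ is free if and only if $V(M)$ is empty.
\item Every closed subset of $\PP$ is the variety of a module. If $f\neq0$ is a form of degree $d\geq 1$, then $V(f)$ is the variety of the kernel $L_\zeta$ of a surjection $\zeta:\Omega^{2d}k\to k$. For $p=2$, one can use a surjection $\Omega^dk\to k$ instead.
\end{enumerate}
\end{thm}

\begin{dfn}\label{dfnindex}
Let $V\subset\PP$ be closed. The \emph{index} of $V$ is
\[\iota(V):=\gcd\{\dim M: V(M)\subset V\}~.\]
If $V\neq\emptyset$, we denote by $\md(V)$ the least dimension of a module with variety $V$.
\end{dfn}

Taking $M=A$ shows that $\iota(V)$ divides $p^r$. If $V\subset V'$, then $\iota(V')$ divides $\iota(V)$.

\begin{rem}\label{remrestrict}
Let $\Pi\subset\PP$ be a linear subspace. The elements $x_\alpha$ with $[\alpha^p]\in\Pi$ generate a subalgebra of $A$ that is isomorphic to the group algebra of an elementary abelian group of rank $\dim\Pi+1$. The restriction of $M$ to this subalgebra has variety $V(M)\cap\Pi$. Hence the index of $V\cap\Pi$, regarded as a subvariety of $\Pi$, divides $\iota(V)$.
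\end{rem}

\begin{lma}\label{lmaindex}
Let $V\subset\PP$ be closed and non-empty.
\begin{enumerate}[label=(\roman*)]
\item The index $\iota(V)$ is divisible by $p^{\codim V}$, and equal to it if $V$ is a linear subspace.
\item Every sufficiently large multiple of $\iota(V)$ is the dimension of a module with variety $V$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $n=\codim V$, which we may assume to be positive in (i). Choose a linear subspace $\Pi$ of dimension $n-1$ that does not meet $V$. A module with variety in $V$ is free over the corresponding subalgebra, which has dimension $p^n$. If $V$ is linear, then after a linear change of the $x_i$ it is given by $y_1=\dots=y_n=0$. It is then the variety of $A/(x_{n+1},\dots,x_r)$, which has dimension $p^n$.

For (ii), the residues modulo $p^r$ of the dimensions of the modules with variety in $V$ form a submonoid of $\Z/p^r$. This is a subgroup, generated by $\iota(V)$. Choose a module for each of its elements, add $p^r$ copies of a module with variety $V$, and then add free modules.
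\end{proof}

\subsection{Grothendieck groups of coherent sheaves}

For a scheme $Z$ of finite type over $k$, let $\Gzero(Z)$ be the Grothendieck group of coherent sheaves on $Z$. It depends only on $Z_{\mathrm{red}}$ and is generated by the classes $[\cO_\Gamma]$ of the integral closed subschemes $\Gamma\subset Z$. For smooth quasi-projective $Z$, it agrees with the Grothendieck ring $\Kzero(Z)$ of vector bundles.

\begin{thm}[see {\cite[Section 7]{Qui73}}]\label{thmquillen}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $Z'\subset Z$ closed, the sequence $\Gzero(Z')\to\Gzero(Z)\to\Gzero(Z\setminus Z')\to0$ is exact.
\item Pullback along a flat morphism whose fibers are affine spaces is an isomorphism on $\Gzero$.
\item The group $\Gzero$ of a projective bundle over $Z$ is generated by the twists of pullbacks from $Z$ by the line bundles $\cO(l)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remhomotopy}
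By (ii), the derived restrictions to $Z\times\{0\}$ and to $Z\times\{1\}$ of a bounded complex of coherent sheaves on $Z\times\Aff^1$ have the same class in $\Gzero(Z)$. Indeed, both restriction maps are left inverse to the pullback.
\end{rem}

\begin{lma}[cf.\ {\cite[Lemma 18.3]{Ful98}}]\label{lmaenvelope}
Let $\rho:\widetilde Z\to Z$ be proper and let $Z'\subset Z$ be closed. Assume that for every field $K\supset k$, every $K$-point of $Z\setminus Z'$ lifts to $\widetilde Z$. Then $\Gzero(Z)$ is generated by the images of $\Gzero(\widetilde Z)$ and $\Gzero(Z')$.
\end{lma}
\begin{proof}
Let $\Gamma\not\subset Z'$ be integral and closed. Lifting its generic point, we obtain an integral closed subscheme $\widetilde\Gamma\subset\widetilde Z$ that maps birationally onto $\Gamma$. Then $\rho_*[\cO_{\widetilde\Gamma}]-[\cO_\Gamma]$ is a combination of classes of integral subschemes of smaller dimension, and we conclude by induction.
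\end{proof}

\subsection{Orlov's hypersurface}

The \emph{singularity category} $\Dsg(Z)$ is the Verdier quotient of the bounded derived category of coherent sheaves on $Z$ by the thick subcategory of perfect complexes. As $A$ is self-injective, $\Dsg(\Spec A)$ is the stable module category of $A$ (see \cite[Theorem 2.1]{Ric89}). In particular, each of its objects is isomorphic to a module, and the dimension identifies its Grothendieck group with $\Z/p^r$.

\begin{cnstr}
Put
\[w:=\sum_{i=1}^ry_ix_i^p,\qquad Y:=\{w=0\}\subset\Aff\times\PP~.\]
The projection $\pi:Y\to\PP$ is flat, since $w$ is non-zero on every fiber of $\Aff\times\PP\to\PP$. It has the zero section $\sigma:\PP\to Y$. For an open or closed subvariety $V\subset\PP$, we write $Y_V:=\pi^{-1}(V)$. The scheme $\Spec A\times\PP$ is closed in $Y$, so that an $A$-module $M$ defines a coherent sheaf
\[M^\sharp:=M\otimes_k\cO_\PP\]
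on $Y$.
\end{cnstr}

The next theorem is Orlov's, in the case of the regular section $(x_1^p,\dots,x_r^p)$ of the trivial vector bundle on $\Aff$.

\begin{thm}[see {\cite[Theorem 2.1]{Orl06}}]\label{thmorlov}
The functor $M\mapsto M^\sharp$ induces an exact equivalence $\Dsg(\Spec A)\to\Dsg(Y)$.
\end{thm}

The following description of $V(M)$ is known. We include the short proof.

\begin{lma}[cf.\ \cite{Avr89}, \cite{BW15}]\label{lmaperfect}
Let $U\subset\PP$ be open. Then $M^\sharp$ is perfect on $Y_U$ if and only if $V(M)\cap U=\emptyset$.
\end{lma}
\begin{proof}
Perfectness can be tested at the closed points of the support, which is contained in $\sigma(\PP)$. Let $\beta=[\alpha^p]$ be a closed point of $\PP$. The local ring of the fiber $\pi^{-1}(\beta)$ at $\sigma(\beta)$ is $R_\alpha:=Q_{(x)}/(x_\alpha^p)$. Both $Y$ and $M^\sharp$ are flat over $\PP$, so a minimal free resolution of the stalk of $M^\sharp$ at $\sigma(\beta)$ restricts to a minimal free resolution of $M$ over $R_\alpha$. It therefore suffices to show that $M$ has finite projective dimension over $R_\alpha$ if and only if it is free over $C:=k[x_\alpha]/(x_\alpha^p)$.

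The ring $R_\alpha$ is free over $C$. If $M$ has finite projective dimension over $R_\alpha$, the same is thus true over $C$, and $M$ is free over $C$. Conversely, if $M$ is free over $C$, then
\[\Tor_i^{R_\alpha}(M,R_\alpha/x_\alpha)=\Tor^C_i(M,k)=0\qquad\text{for }i>0~.\]
A minimal resolution of $M$ then reduces to a minimal resolution over the regular local ring $R_\alpha/x_\alpha$, and so it is finite.
\end{proof}

\section{The dimension homomorphism}

\subsection{Sheaves with prescribed support}

\begin{dfn}
The \emph{dimension homomorphism} is the composition
\[\delta:\Gzero(Y)\to\Kzero(\Dsg(Y))\cong\Kzero(\Dsg(\Spec A))=\Z/p^r~.\]
For $Z\subset Y$ closed, we also write $\delta$ for the induced map on $\Gzero(Z)$.
\end{dfn}

By construction, $\delta$ vanishes on perfect complexes and $\delta(M^\sharp)=\dim M$.

\begin{lma}\label{lmatwist}
For every coherent sheaf $\cF$ on $Y$, we have $\delta(\cF(-1))=\delta(\cF)$.
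\end{lma}
\begin{proof}
Let $i:Y\to\Aff\times\PP$ be the inclusion. As $\Aff\times\PP$ is smooth, the complex $\mathrm{L}i^*i_*\cF$ is perfect. Its homology sheaves are $\cF$ in degree $0$ and $\cF(-1)$ in degree $1$.
\end{proof}

The sheaf $M^\sharp$ is supported over all of $\PP$, however small $V(M)$ may be. The next result shows that, as far as $\delta$ is concerned, it can be replaced by sheaves that live over $V(M)$.

\begin{prop}\label{propsupport}
Let $V\subset\PP$ be closed. Then $\delta(\Gzero(Y_V))$ is the subgroup of $\Z/p^r$ generated by $\iota(V)$.
\end{prop}
\begin{proof}
Let $U=\PP\setminus V$. If $\cF$ is a coherent sheaf on $Y_V$, then by Theorem \ref{thmorlov} there is a module $M$ with $M^\sharp\cong\cF$ in $\Dsg(Y)$. The restriction of $M^\sharp$ is zero in $\Dsg(Y_U)$, that is, it is perfect. By Lemma \ref{lmaperfect}, we have $V(M)\subset V$, and so $\delta(\cF)=\dim M$ is a multiple of $\iota(V)$.

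Conversely, assume that $V(M)\subset V$, so that $\mathcal{M}:=M^\sharp|_{Y_U}$ is perfect. Since $w$ is homogeneous in $x$, there is a morphism
\[Y_U\times\Aff^1\to Y_U,\qquad(x,y,\lambda)\mapsto(\lambda x,y)~.\]
The derived pullback of $\mathcal{M}$ along it is a perfect complex, which restricts to $\mathcal{M}$ at $\lambda=1$ and to $\pi^*\mathrm{L}\sigma^*\mathcal{M}$ at $\lambda=0$. By Remark \ref{remhomotopy}, these two complexes have the same class in $\Gzero(Y_U)$. Extend the class of $\mathrm{L}\sigma^*\mathcal{M}$ to a class $\xi\in\Kzero(\PP)$. Then $[M^\sharp]-\pi^*\xi$ vanishes in $\Gzero(Y_U)$, so it comes from $\Gzero(Y_V)$ by Theorem \ref{thmquillen}(i). Its image under $\delta$ is $\dim M$, because $\pi^*\xi$ is the class of a perfect complex.
\end{proof}

\subsection{Hilbert series}

We give $R:=Q\otimes_kS$ the bigrading with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$, and we put $B:=R/(w)$. Then $Y=\Proj B$ with respect to the second grading, and a bigraded $B$-module $N$ defines a coherent sheaf $\widetilde N$ on $Y$. The Hilbert series of $N$ has the form
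\[\sum_{a,b}\dim(N_{a,b})\,t^aT^b=\frac{\kappa_N(t,T)}{(1-t)^r(1-T)^r}\qquad\text{with }\kappa_N\in\Z[t^{\pm1},T^{\pm1}]~.\]

\begin{dfn}
For a bigraded $B$-module $N$, we set
\[h_N(t):=\frac{\kappa_N(t,t^{-p})}{(1-t)^r}~.\]
\end{dfn}

\begin{prop}\label{prophilbert}
The function $h_N$ lies in $\Z[t^{\pm1}]$, and $\delta(\widetilde N)=h_N(1)$ in $\Z/p^r$.
\end{prop}
\begin{proof}
Both $h_N$ and $\delta(\widetilde N)$ are additive in $N$. A shift of the bigrading multiplies $h_N$ by a power of $t$, and it leaves $\delta(\widetilde N)$ unchanged by Lemma \ref{lmatwist}.

We claim that the Grothendieck group of bigraded $B$-modules is generated by the shifts of $B$, $S=B/(x)$ and $Q=B/(y)$. The hypersurface $H=\{w=0\}\subset\Proj Q\times\PP$ is a projective bundle over $\Proj Q$, so $\Gzero(H)$ is generated by the line bundles $\cO_H(a,b)$. These come from the shifts of $B$. The category of coherent sheaves on $H$ is the quotient of the category of bigraded $B$-modules by the modules that are killed by a power of the ideal $(x)(y)$. Such a module has a finite filtration whose subquotients are $S$-modules or $Q$-modules, and these have finite bigraded free resolutions over $S$ and $Q$, respectively. This proves the claim.

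It remains to consider the three generators. We have
\[\kappa_B=1-t^pT,\qquad\kappa_S=(1-t)^r,\qquad\kappa_Q=(1-T)^r\]
and hence $h_B=0$, $h_S=1$ and $h_Q=(-t^{-p}\Phi(t))^r$. On the other hand, $\widetilde B=\cO_Y$, $\widetilde S=k^\sharp$ and $\widetilde Q=0$. The values of $\delta$ are $0$, $1$ and $0$, as required.
\end{proof}

We say that a bigraded $B$-module is \emph{supported over $V$} if it is killed by a power of the homogeneous ideal $I(V)\subset(y_1,\dots,y_r)$ of $V$.

\begin{cor}\label{corhilbert}
Let $V,V'\subset\PP$ be closed. Then
\[\iota(V)=\gcd\{h_N(1): N\text{ is a bigraded $B$-module supported over }V\}~,\]
and $\iota(V\cup V')=\gcd(\iota(V),\iota(V'))$.
\end{cor}
\begin{proof}
The module $Q$ is supported over $V$ and $h_Q(1)=\pm p^r$. By Propositions \ref{propsupport} and \ref{prophilbert}, the first assertion thus follows if we show that every coherent sheaf on $Y_V$ has the same class as the sheaf of a bigraded module killed by $I(V)$.

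Such a sheaf comes from a module $N$ over $B/I(V)B$ that is graded with respect to $y$ only. Choose finitely many homogeneous generators, and let $N_{\leq a}$ be the span of their products with the elements of $B$ of $x$-degree at most $a$. Then $\bigoplus_aN_{\leq a}\lambda^a$ is a finitely generated $B[\lambda]$-module, on which $x_i$ acts by $x_i\lambda$. It is flat over $k[\lambda]$ and killed by $I(V)$. Its fiber at $\lambda=1$ is $N$, and its fiber at $\lambda=0$ is the bigraded module $\bigoplus_aN_{\leq a}/N_{\leq a-1}$. Now apply Remark \ref{remhomotopy}.

For the second assertion, a bigraded module supported over $V\cup V'$ has a finite filtration by shifts of modules $B/\mathfrak{p}$, with $\mathfrak{p}$ a bihomogeneous prime. Each of these is supported over $V$ or over $V'$.
\end{proof}

\subsection{Specialization}

\begin{dfn}
A form $f\in S$ of degree $d$ is \emph{generic} if its coefficients are algebraically independent over $\Fp$.
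\end{dfn}

If $k$ is uncountable, a very general form is generic.

\begin{prop}\label{propspecialize}
Let $f$ be a generic form of degree $d$, and let $f_0\neq0$ be a form of degree $d$ with coefficients in $\Fpbar$. Assume that an integer $n$ divides $\iota(V(f_0))$ over every algebraically closed extension of $\Fpbar$. Then $n$ divides $\iota(V(f))$.
\end{prop}
\begin{proof}
The coefficients of $f$ generate a polynomial ring over $\Fp$, which we map to $\Fpbar$ by sending $f$ to $f_0$. Choose a valuation ring $O$ of $k$ that contains this polynomial ring and whose maximal ideal lies over the kernel. The residue field $k_0$ of $O$ is algebraically closed, and $f$ reduces to $f_0$ for a suitable embedding $\Fpbar\subset k_0$.

Let $N$ be a bigraded $B$-module that is killed by a power of $f$. Let $N_O\subset N$ be the $O[x,y]$-submodule spanned by a finite set of bihomogeneous generators. Each bigraded piece of $N_O$ is a finitely generated torsion-free $O$-module, hence free, and it spans the corresponding piece of $N$. Thus $N_0:=N_O\otimes_Ok_0$ has the same Hilbert series as $N$. It is killed by $w$ and by a power of $f_0$. By Corollary \ref{corhilbert} over $k_0$, the integer $n$ divides $h_{N_0}(1)=h_N(1)$. The same corollary over $k$ finishes the proof.
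\end{proof}

\section{The index of some special hypersurfaces}

\subsection{Hypersurfaces that are linear in half of the variables}

\begin{conv}\label{convspecial}
Write $r=2m+\epsilon$ with $\epsilon\in\{0,1\}$. We rename the coordinates $y$ as $u_1,\dots,u_m,v_1,\dots,v_m,z$ and the coordinates $x$ as $a_1,\dots,a_m,b_1,\dots,b_m,c$. Thus
\[w=\sum_{i=1}^mu_ia_i^p+\sum_{i=1}^mv_ib_i^p+zc^p~.\]
If $\epsilon=0$, the variables $z$ and $c$, and the variable $\zeta$ below, are absent and all terms that contain them are to be omitted. For $d\geq2$, we put
\[f_d:=\sum_{i=1}^mu_iv_i^{d-1}+z^d~.\]
We call $d$ \emph{admissible} if $d\not\equiv1\pmod p$ and, in the case $\epsilon=1$, also $d\not\equiv0\pmod p$.
\end{conv}

Apart from classes that are easy to control, the Grothendieck group of $Y_{V(f_d)}$ will turn out to come from a family of linear spaces, which we describe first.

\begin{cnstr}\label{cnstrfamily}
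Let $D=\PP^{m-1+\epsilon}$, with coordinates $[s_1:\dots:s_m:\zeta]$, and let $L=\cO_D(1)$. The map
\[\cO_D^m\oplus L^{-1}\to L^{d-1},\qquad(u,\theta)\mapsto\sum_iu_is_i^{d-1}+\theta\zeta^d\]
is surjective. Its kernel $\Lambda$ has rank $m$, and we regard it as a subbundle of $\cO_D^r$ by means of $(u,\theta)\mapsto(u,\theta s,\theta\zeta)$. Let $\cA\subset\cO_D^r$ be the orthogonal complement of $\Lambda$ for the standard pairing, and let $\cU\subset\cO_D^r$ be the pullback of $\Lambda$ under the absolute Frobenius $F$ of $D$. The fibers at a point $[s:\zeta]$ are
\begin{align*}
\cA_{[s:\zeta]}&=\Big\{(a,b,c):\ a_i=\mu s_i^{d-1}\text{ for all $i$ and }\sum_is_ib_i+\zeta c=\mu\zeta^d,\text{ for some }\mu\Big\}~,\\
\cU_{[s:\zeta]}&=\Big\{(u,\theta s_1^p,\dots,\theta s_m^p,\theta\zeta^p):\ \sum_iu_is_i^{p(d-1)}+\theta\zeta^{pd}=0\Big\}~.
\end{align*}
We think of the fibers of $\cA$ as subspaces of $\Spec Q$ and of those of $\cU$ as subspaces of $\Spec S$. The form $f_d$ vanishes on $\cU$. The form $w$ vanishes on $\cA\oplus\cU$, because $F^*\cA$ is orthogonal to $F^*\Lambda$. Denoting by $\PP(\cU)$ the bundle of lines in $\cU$, we obtain a proper morphism
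\[\rho:\widetilde Z:=\cA\times_D\PP(\cU)\longrightarrow Y_{V(f_d)}~.\]
\end{cnstr}

\begin{lma}\label{lmafamily}
If $d\not\equiv1\pmod p$, then $\delta(\rho_*\xi)$ is a multiple of $p^{m+\epsilon}$ for all $\xi\in\Gzero(\widetilde Z)$.
\end{lma}
\begin{proof}
By Theorem \ref{thmquillen}, the group $\Gzero(\widetilde Z)$ is generated by the line bundles $L^n\otimes\rho^*\cO(l)$. By the projection formula and Lemma \ref{lmatwist}, we may assume that $\xi=[L^n]$. Put
\[N^i:=\mathrm{H}^i\big(D,\ L^n\otimes\Sym\cA^\vee\otimes\Sym\cU^\vee\big)~.\]
The total space of $\cA\oplus\cU$ is closed in $D\times\Spec B$, so the $N^i$ are finitely generated bigraded $B$-modules, and $\widetilde{N^i}=\mathrm{R}^i\rho_*L^n$. By Proposition \ref{prophilbert}, it suffices to show that $p^{m+\epsilon}$ divides $h(1)$, where $h:=\sum_i(-1)^ih_{N^i}$.

The linear forms that vanish on $\cA$ and on $\cU$ make up the bundles $\Lambda$ and $F^*\cA$, respectively. The Koszul complex $\bigwedge^\bullet(\Lambda\oplus F^*\cA)\otimes_kR$ is therefore a resolution of $\Sym\cA^\vee\otimes\Sym\cU^\vee$. Taking Euler characteristics in each bidegree, we get
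\[\sum_i(-1)^i\kappa_{N^i}(t,T)=\chi\big(D,\ L^n\,\lambda_{-t}(\Lambda)\,\lambda_{-T}(F^*\cA)\big)~,\]
where $\lambda_{-t}(-)=\sum_i(-t)^i[\bigwedge^i(-)]$. In $\Kzero(D)$, we have
\[[\Lambda]=m+L^{-1}-L^{d-1},\qquad[F^*\cA]=r-[F^*\Lambda^\vee]=m+\epsilon+L^{-p(d-1)}-L^p~.\]
We now compute in $\Kzero(D)\otimes\mathbb{Q}(t)$. All denominators below are invertible in this ring, since $L-1$ is nilpotent. Substituting $T=t^{-p}$ and dividing by $(1-t)^{2m+\epsilon}$ gives
\begin{align*}
h(t)&=\left(\frac{1-t^{-p}}{1-t}\right)^{m+\epsilon}\chi\left(D,\ L^n\cdot\frac{1-(tL^{d-1})^{-p}}{1-tL^{d-1}}\cdot\frac{1-tL^{-1}}{1-(tL^{-1})^{-p}}\right)\\
&=\big(-t^{-p}\Phi(t)\big)^{m+\epsilon}\ \chi\left(D,\ L^{n-pd}\,\frac{\Phi(tL^{d-1})}{\Phi(tL^{-1})}\right)~.
\end{align*}
The class $\Phi(L^{-1})=L^{1-p}\Phi(L)$ has rank $p$, so it is invertible in $\Kzero(D)\otimes\mathbb{Q}$ and we may set $t=1$:
\[h(1)=(-p)^{m+\epsilon}\ \chi\left(D,\ L^{n-pd+p-1}\,\frac{\Phi(L^{d-1})}{\Phi(L)}\right)~.\]
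As $d-1$ is prime to $p$, the polynomial $\Phi(X^{d-1})$ vanishes at the primitive $p$-th roots of unity, and so it is divisible by $\Phi(X)$ in $\Z[X]$. The last Euler characteristic is therefore an integer.
\end{proof}

\begin{thm}\label{thmspecial}
If $d$ is admissible, then $\iota(V(f_d))=p^{\lceil r/2\rceil}$.
\end{thm}
\begin{proof}
Put $V=V(f_d)$. It contains the linear subspace $\Pi=\{v=0,\ z=0\}$ of codimension $m+\epsilon=\lceil r/2\rceil$, so $\iota(V)$ divides $p^{m+\epsilon}$ by Lemma \ref{lmaindex}. Let us call a closed subset $Z\subset Y$ \emph{good} if all values of $\delta$ on $\Gzero(Z)$ are multiples of $p^{m+\epsilon}$. By Proposition \ref{propsupport}, we have to prove that $Y_V$ is good. Consider the closed subsets $Z_0\subset Z_1\subset Z_2$ of $Y_V$ given by
\begin{gather*}
Z_0=\{v=0\},\qquad Z_1=\{v=0\}\cup\{a=0\},\\
Z_2=\big\{\text{the vectors }(a_i^p)_i\text{ and }(v_i^{d-1})_i\text{ are linearly dependent}\big\}~.
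\end{gather*}
We show in turn that $Z_0$, $Z_1$, $Z_2$ and $Y_V$ are good. The set $Z_0$ is $Y_\Pi$, and it is good by Lemma \ref{lmaindex} and Proposition \ref{propsupport}.

The open subset $\{v\neq0\}$ of $\PP$ is a vector bundle over $P':=\{[v:z]:v\neq0\}\subset\PP^{m-1+\epsilon}$, with fiber coordinates $u$. Both $w$ and $f_d$ are affine-linear functions of $u$. Their linear parts have the coefficients $(a_i^p)_i$ and $(v_i^{d-1})_i$, respectively.

\emph{The set $Z_1$ is good.} Let $Y'\subset\Aff^{m+\epsilon}\times P'$ be defined by $\sum v_ib_i^p+zc^p=0$. Then $Y'':=Y\cap\{a=0,\ v\neq0\}$ is a vector bundle over $Y'$, and $Z_1\setminus Z_0$ is the bundle of affine hyperplanes $\{f_d=0\}$ in it. By Theorem \ref{thmquillen}(ii), the group $\Gzero(Z_1\setminus Z_0)$ is generated by the pullbacks of coherent sheaves $\cF'$ on $Y'$. Given $\cF'$, pull it back to $Y''$ and extend the result to a coherent sheaf $\cF$ on $Y\cap\{a=0\}$. The homology of the complex
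\[\cF(-d)\xrightarrow{\ f_d\ }\cF\]
is supported on $Z_1$, so the complex defines a class in $\Gzero(Z_1)$. On $Y''$ the map $f_d$ is injective, and its cokernel is the pullback of $\cF'$ to $Z_1\setminus Z_0$. By the localization sequence, such classes generate $\Gzero(Z_1)$ together with $\Gzero(Z_0)$. They are killed by $\delta$, by Lemma \ref{lmatwist}.

\emph{The set $Z_2$ is good.} The morphism $\rho$ of Construction \ref{cnstrfamily} has its image in $Z_2$, since both vectors in question are multiples of $(s_i^{p(d-1)})_i$ on $\widetilde Z$. By Lemmas \ref{lmaenvelope} and \ref{lmafamily}, it is enough to lift every point $(a,b,c,[u:v:z])$ of $Z_2\setminus Z_1$ with values in a field $K$.

After renumbering and rescaling, we may assume that $v_1=1$. Put $\mu=a_1$. Then $a_i^p=\mu^pv_i^{d-1}$ for all $i$, and $\mu\neq0$ because $a\neq0$. Choose integers $e,e'$ with $e(d-1)+e'p=1$, and put
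\[s_i:=(a_i/\mu)^ev_i^{e'}\ \text{ if }v_i\neq0,\qquad s_i:=0\ \text{ if }v_i=0~.\]
Then $v_i=s_i^p$ and $a_i=\mu s_i^{d-1}$. The equation $w-\mu^pf_d=0$ now reads
\begin{equation}\label{eqrelation}
\Big(\sum_is_ib_i\Big)^p+c^pz-\mu^pz^d=0~.
\end{equation}
Assume that $\epsilon=1$. If $z$ were not a $p$-th power in $K$, then $1$, $z$ and $z^d$ would be linearly independent over $K^p$, because $d\not\equiv0,1\pmod p$. This contradicts \eqref{eqrelation}, and so $z=\zeta^p$ for some $\zeta\in K$. For either value of $\epsilon$, taking $p$-th roots in \eqref{eqrelation} shows that $(a,b,c)\in\cA_{[s:\zeta]}$. The equation $f_d=0$ says that $(u,v,z)\in\cU_{[s:\zeta]}$, with $\theta=1$. This is the required lift.

\emph{The set $Y_V$ is good.} Outside $Z_2$, the linear parts of $w$ and $f_d$ are independent. Hence $Y_V\setminus Z_2$ is a bundle of affine spaces over an open subset of $\Aff\times P'$, and by Theorem \ref{thmquillen} its Grothendieck group is generated by the restrictions of the line bundles $\cO(l)$. It follows that $\Gzero(Y_V)$ is generated by $\Gzero(Z_2)$ and the classes of the complexes $f_d:\cO_Y(l-d)\to\cO_Y(l)$. These complexes are perfect on $Y$, so $\delta$ vanishes on them.
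\end{proof}

\subsection{Projections of Veronese varieties}

In this subsection, we assume that $n:=r-2\geq1$. We put $C:=(n+1)^{n+1}$ and $e:=(C!)^{n+1}$. By Lemma \ref{lmaprojection}, for every large $j$ there is a morphism
\[g:\PP^n\to\PP\]
defined by forms of degree $j$ over $\Fpbar$, all of whose fibers have length at most $C$. Its image is a hypersurface whose degree divides $j^n$.

\begin{prop}\label{propveronese}
If $j$ is divisible by the $p$-part of $p^r\,n!\,e$, then $V:=g(\PP^n)$ has index $p^{r-1}$.
\end{prop}
\begin{proof}
As $V$ contains a point, $\iota(V)$ divides $p^{r-1}$. We prove the opposite divisibility.

An integral closed subscheme $\Gamma\subset V$ is the image of an integral closed subscheme $\widetilde\Gamma\subset\PP^n$, of degree at most $C$ over $\Gamma$. The class $g_*[\cO_{\widetilde\Gamma}]$ is this degree times $[\cO_\Gamma]$, up to classes of smaller dimension. By induction on the dimension, $e$ annihilates the cokernel of $g_*:\Gzero(\PP^n)\to\Gzero(V)$. Let $\xi\in\Gzero(V)$ and write $e\xi=g_*\xi'$. Then
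\[n!\,e\,\big(\chi(\xi(l))-\chi(\xi)\big)=n!\,\big(\chi(\xi'(jl))-\chi(\xi')\big)\]
is divisible by $j$, because $n!$ times the Hilbert polynomial of $\xi'$ has integer coefficients. Hence $\chi(\xi(l))\equiv\chi(\xi)\pmod{p^r}$ for all $l$.

We have $\Kzero(\PP)=\Z[T^{\pm1}]/(1-T)^r$, where $T=[\cO(-1)]$ and $(1-T)^{r-1}$ is the class of a point. The Euler characteristics of the twists by $l=0,\dots,r-1$ define an isomorphism $\Kzero(\PP)\cong\Z^r$. Thus the image of $\xi$ in $\Kzero(\PP)$ is congruent to $\chi(\xi)(1-T)^{r-1}$ modulo $p^r$. In other words, if a graded $S$-module is supported on $V$, then its Hilbert series multiplied by $(1-T)^r$ lies in the ideal $((1-T)^{r-1},p^r)$.

Now let $N$ be a bigraded $B$-module supported over $V$. The Koszul homology of $N$ with respect to $x_1,\dots,x_r$ is a finite direct sum, indexed by the $x$-degree, of graded $S$-modules supported on $V$. The alternating sum of its Hilbert series is $\kappa_N(t,T)/(1-T)^r$. Therefore $\kappa_N$ lies in the ideal $((1-T)^{r-1},p^r)$ of $\Z[t^{\pm1},T^{\pm1}]$. Substituting $T=t^{-p}$, we find that $(1-t)^rh_N$ is a multiple of $(1-t)^{r-1}\Phi^{r-1}$ modulo $p^r$. As $1-t$ is not a zero divisor modulo $p^r$, there is a $\gamma\in\Z[t^{\pm1}]$ with
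\[(1-t)\,h_N(t)\equiv\Phi(t)^{r-1}\gamma(t)\pmod{p^r}~.\]
Setting $t=1$ shows that $p$ divides $\gamma(1)$. Differentiating and then setting $t=1$ gives
\[-h_N(1)\equiv(r-1)\,p^{r-2}\,\Phi'(1)\,\gamma(1)+p^{r-1}\gamma'(1)\pmod{p^r}~,\]
so that $p^{r-1}$ divides $h_N(1)$. We conclude by Corollary \ref{corhilbert}.
\end{proof}

\section{Generic hypersurfaces}\label{secgeneric}

We now combine the computations of the previous section with Proposition \ref{propspecialize}.

\begin{thm}\label{thmgeneric}
Let $f\in S$ be a generic form of degree $d\geq2$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is odd or $d$ is even, then the dimension of every $kE$-module whose variety is contained in $V(f)$ is divisible by $p^{\lfloor r/2\rfloor}$.
\item If $p$ is odd and $(p,d)\neq(3,3)$, then it is divisible by $p^{\lceil r/2\rceil}$.
\item There is a power $q$ of $p$, depending only on $p$ and $r$, such that $\iota(V(f))=p^{r-1}$ whenever $q$ divides $d$.
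\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $d=d_1+\dots+d_l$ is a sum of admissible integers, in the sense of Convention \ref{convspecial}. The form $f_0=f_{d_1}\cdots f_{d_l}$ has coefficients in $\Fp$. By Theorem \ref{thmspecial} and Corollary \ref{corhilbert}, its zero locus has index $p^{\lceil r/2\rceil}$ over every algebraically closed field of characteristic $p$. By Proposition \ref{propspecialize}, the index of $V(f)$ is divisible by $p^{\lceil r/2\rceil}$.

If $r$ is even, then $2$ is admissible for all $p$, and $3$ is admissible for odd $p$. This proves (i) and (ii) for even $r$. If $r$ is odd, then $2$ and $3$ are admissible for $p\geq5$, while $2$ and $5$ are admissible for $p=3$. As every $d\geq2$ other than $3$ is a sum of $2$'s and $5$'s, this proves (ii) for odd $r$. The restriction of $f$ to the hyperplane $y_r=0$ is again generic, so (i) for odd $r$ follows from the case of rank $r-1$ by Remark \ref{remrestrict}.

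For (iii), the case $r=2$ follows from Lemma \ref{lmaindex}. If $r\geq3$, let $j$ be a power of $p$ that is large enough for Lemma \ref{lmaprojection} and Proposition \ref{propveronese} to apply, and put $q=j^{r-2}$. If $q$ divides $d$, then a power $f_0$ of the equation of $g(\PP^{r-2})$ has degree $d$. By Propositions \ref{propveronese} and \ref{propspecialize}, the index of $V(f)$ is divisible by $p^{r-1}$. It also divides $p^{r-1}$, since $V(f)$ contains a point.
\end{proof}

\begin{rem}
The hypothesis in (i) is necessary for $r\geq 4$. Let $p=2$ and let $f\neq 0$ have odd degree $d$. Then $\dim\Omega^dk\equiv-1\pmod{2^r}$, so the module $L_\zeta$ of Theorem \ref{thmbasic}(iii) has dimension congruent to $-2$ modulo $2^r$. Hence $\iota(V(f))=2$.
\end{rem}

Generic forms exist only if $k$ is large enough. The resulting bound on the size of modules, however, holds on a Zariski open set over any $k$.

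\begin{cor}\label{corgrowth}
Let $d\geq2$, and assume that $p$ is odd or that $d$ is even. For all $f$ in a dense open subset of the space of forms of degree $d$, we have
\[p^{\lfloor r/2\rfloor}\ \leq\ \md(V(f))\ \leq\ p^r\binom{r+2d-2}{2d-1}~.\]
\end{cor}
\begin{proof}
Consider the following condition on $f$: there is a non-zero module $M$ of dimension less than $p^{\lfloor r/2\rfloor}$ with $V(M)\subset V(f)$. A module is given by $r$ commuting matrices with vanishing $p$-th powers, and freeness over $k[x_\alpha]/(x_\alpha^p)$ is a condition on the rank of a matrix. Our condition is thus expressed by a first-order formula in the coefficients of $f$. By elimination of quantifiers, there is a constructible subset of the space of forms, defined over $\Fp$, that describes it over all algebraically closed fields of characteristic $p$. By Theorem \ref{thmgeneric}(i), this subset does not contain the generic point, so its complement contains a dense open set. This gives the lower bound.

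For the upper bound, the module $L_\zeta$ of Theorem \ref{thmbasic}(iii) is contained in $\Omega^{2d}k$. The latter is a submodule of the term of degree $2d-1$ in the minimal free resolution of $k$, which has rank $\binom{r+2d-2}{2d-1}$.
\end{proof}

\section{Example: quadrics}\label{secquadrics}

In degree two, no genericity assumption is needed, and we obtain the index exactly.

\begin{thm}\label{thmquadric}
Let $p$ be odd and let $V\subset\PP$ be defined by a quadratic form of rank $n\geq1$. Then
\[\iota(V)=p^{\lceil n/2\rceil}~.\]
Thus the dimension of every module whose variety is contained in $V$ is a multiple of $p^{\lceil n/2\rceil}$, and every sufficiently large multiple is the dimension of a module with variety $V$.
\end{thm}
\begin{proof}
If $n=1$, then $V$ is a hyperplane and Lemma \ref{lmaindex} applies. Otherwise, we may choose coordinates such that the quadratic form is the form $f_2$ in the first $n$ variables. Then $V$ contains a linear subspace of codimension $\lceil n/2\rceil$, so $\iota(V)$ divides $p^{\lceil n/2\rceil}$. On the other hand, the intersection of $V$ with $\Pi=\{y_{n+1}=\dots=y_r=0\}$ has index $p^{\lceil n/2\rceil}$ in $\Pi$ by Theorem \ref{thmspecial}, and this divides $\iota(V)$ by Remark \ref{remrestrict}. The last assertion is Lemma \ref{lmaindex}(ii).
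\end{proof}

\begin{ex}
Let $p$ be odd and $r=4$. A module whose variety is the Segre quadric $\PP^1\times\PP^1\subset\PP^3$ has dimension divisible by $p^2$. A pair of distinct planes has the same dimension and the same degree, but it is the variety of a module of dimension $2p$. In rank $r$, the dimension $2p$ still suffices for a pair of hyperplanes, whereas a smooth quadric requires at least $p^{\lceil r/2\rceil}$.
\end{ex}

\appendix
\section{The fibers of a general projection}

In this appendix, we work over $\Fpbar$. What matters for us is that the following bound does not depend on $j$.

\begin{lma}\label{lmaprojection}
Let $n\geq1$ and $j\geq(n+1)^n$. A general tuple $(g_0,\dots,g_{n+1})$ of forms of degree $j$ in $n+1$ variables defines a finite morphism $g:\PP^n\to\PP^{n+1}$ whose fibers have length at most $(n+1)^{n+1}$.
\end{lma}
\begin{proof}
Put $\ell=(n+1)^n$, so that $j\geq\ell\geq n+1$. The forms of degree $j$ separate any $n+2$ distinct points, and they separate $\ell$-jets at every point.

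Having a common zero at a given point imposes $n+2$ conditions on the tuple, so a general tuple has no common zero. It then defines a morphism $g$, which is finite because $g^*\cO(1)$ is ample. If $n+2$ given distinct points have the same image, the square matrix of the values of the $g_i$ at these points has rank at most $1$. This imposes $(n+1)^2$ conditions, whereas the points depend on $n(n+2)$ parameters. Hence the fibers of a general $g$ have at most $n+1$ points.

It remains to bound the length of a fiber at a point $o$ by $\ell$. Let $(\cO,\mathfrak{m})$ be the local ring of $\PP^n$ at $o$, and let $J=(\mathfrak{m}/\mathfrak{m}^{\ell+1})^{n+1}$. Let $\Sigma\subset J$ be the set of tuples that generate an ideal of colength greater than $\ell$ in $\cO/\mathfrak{m}^{\ell+1}$. It is a closed cone. Choose local coordinates $s_1,\dots,s_n$ at $o$, and consider the tuples
\[(\varphi(s_1),\dots,\varphi(s_n),0)~,\]
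where $\varphi$ is a polynomial of degree at most $n+1$ without constant term. They form a linear subspace of $J$ of dimension $n+1$. If $\varphi\neq0$, the tuple generates the ideal $(s_1^a,\dots,s_n^a)$ for some $a\leq n+1$, whose colength is at most $\ell$. The subspace therefore meets $\Sigma$ only in $0$, and $\Sigma$ has codimension at least $n+1$.

On the open set of tuples with $g_0(o)\neq0$, the map to $J$ given by the jets of the functions $g_i/g_0-(g_i/g_0)(o)$ is smooth. The preimage of $\Sigma$ thus has codimension at least $n+1$. The same holds with any other $g_i$ in place of $g_0$. As $o$ depends on $n$ parameters, a general tuple avoids these preimages for all $o$. For such a tuple, the ideal $I\subset\cO$ of the fiber through $o$ has the property that $\cO/(I+\mathfrak{m}^{\ell+1})$ has length at most $\ell$. Then $\mathfrak{m}^\ell\subset I+\mathfrak{m}^{\ell+1}$, so $\mathfrak{m}^\ell\subset I$ by Nakayama's lemma, and $\cO/I$ has length at most $\ell$.

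We have shown that the fibers over closed points have length at most $(n+1)\ell$. By semicontinuity, applied to the coherent sheaf $g_*\cO_{\PP^n}$, the bound holds over all points, and it persists after any extension of the ground field.
\end{proof}

\end{document}
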